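\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\def\eps{{\varepsilon}}
\def\reals{{\mathbb R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A Short Proof of the $O(n^{9/4})$ Bound on the Number of
Unit Area Triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that $n$ points in the plane span $O(n^{9/4})$
triangles of area one, which implies the bound $O(n^{9/4+\eps})$ of
Apfelbaum and Sharir. The proof uses one polynomial partition of the
plane and the Cauchy--Schwarz inequality. It needs no incidence theorem.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The problem of how often the same area can occur among the triangles
spanned by $n$ points in the plane was posed by Oppenheim in 1967
(see~\cite{EP95}). Erd\H{o}s and Purdy~\cite{EP71} placed the answer
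between $\Omega(n^2\log\log n)$ and $O(n^{5/2})$. The upper bound was
lowered to $O(n^{7/3})$ by Pach and Sharir~\cite{PS92}, and to
$O(n^{44/19})$ by Dumitrescu, Sharir and T\'oth~\cite{DST}. Apfelbaum and
Sharir~\cite{AS} reached $O(n^{9/4+\eps})$, for every $\eps>0$, by combining
the Szemer\'edi--Trotter theorem~\cite{ST83} with cuttings for surfaces in
$\reals^3$ and a study of the asymptotes and irreducibility of certain
cubic curves. The $\eps$ was later removed in Apfelbaum's thesis, as
reported in~\cite{RS}. The best bound we know of is $O(n^{20/9})$, due to
Raz and Sharir~\cite{RS}. Besides the Szemer\'edi--Trotter theorem, it
relies on an incidence theorem of Solymosi and de Zeeuw~\cite{SdZ} for
surfaces in $\reals^4$, which in turn relies on a refined B\'ezout
inequality of Barone and Basu~\cite{BB}.

Here we prove the bound $O(n^{9/4})$ without any of these tools, and
without leaving the plane. The closest earlier argument is that of Raz and
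Sharir. From them we take the reduction to counting pairs of segments with
a common top line (top lines were already used in~\cite{DST}), the map $T$
below, and, in essence, the statement of Lemma~\ref{lem:three}. Sorting
pairs of points by pairs of cells of a planar partition is the method
of~\cite{SdZ}, and counting pairs of points in a common cell is standard;
see~\cite{KMS}.

Our main observation is that a partitioning curve of degree $n^{1/4}$ is
enough, and that at this degree all the points on the curve can be thrown
away. Such points are the source of the technical work in~\cite{SdZ}. The
same partition then also replaces the Szemer\'edi--Trotter theorem, so
lines need not be classified as rich or poor. Finally, a short elimination
replaces the geometric case analysis by which~\cite{RS} proves its
version of Lemma~\ref{lem:three}.

\section{Unit-area triangles in the plane}
\label{sec:main}

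We use two standard facts about a nonzero polynomial $f\in\reals[x,y]$ and
its zero set $Z(f)$. The connected components of $\reals^2\setminus Z(f)$
are called the {\em cells} of $f$. All implied constants are absolute.
\begin{itemize}
\item[(A)] (Guth and Katz~\cite{GK}; see also~\cite{KMS}.) For every set
of $n$ points in the plane and every integer $D\ge1$, there is a nonzero
polynomial of degree at most $D$, each of whose cells contains $O(n/D^2)$
of the points.
\item[(B)] (Warren~\cite{Wa}.) A nonzero polynomial of degree at most $D$,
where $D\ge1$, has $O(D^2)$ cells.
\end{itemize}
We also use the following form of the Cauchy--Schwarz inequality. If $s$
objects are divided into at most $r$ classes, and $t$ is the number of
ordered pairs of distinct objects in a common class, then
\begin{equation}\label{eq:cs}
s\le r+\sqrt{rt}.
\end{equation}
Indeed, the squares of the class sizes sum to $s+t$, so $s^2\le r(s+t)$.
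If $s>r$, this gives $(s-r)^2\le s(s-r)\le rt$.

\begin{theorem}\label{thm:main}
Every set of $n$ points in the plane spans $O(n^{9/4})$ triangles of
unit area.
\end{theorem}

\noindent{\bf Proof.}
Let $S$ be the point set. After scaling, we may count triangles of area
$1/2$ instead. Write $a\wedge b=a_1b_2-a_2b_1$ for vectors $a,b$, and
define the {\em top line} of an ordered pair of distinct points $p,u$ by
$$
\ell(p,u)=\{x\in\reals^2 \mid (u-p)\wedge(x-p)=1\}.
$$
A triangle with vertices $p,u,x$, in counterclockwise order, has area
$1/2$ exactly when $x\in\ell(p,u)$.

The equation of $\ell(p,u)$ can be rewritten, for any point $q$, as
$(u-p)\wedge(x-q)=1+(q-p)\wedge(u-p)$. Comparing this with the equation
$(v-q)\wedge(x-q)=1$ of $\ell(q,v)$, we see that $\ell(p,u)=\ell(q,v)$ if
and only if
\begin{equation}\label{eq:same}
u-p=\alpha\,(v-q),\qquad\mbox{where}\quad \alpha=1+(q-p)\wedge(u-p).
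\end{equation}
In this case $\alpha\ne0$, so $p,u,q$ determine $v$. Taking $q=p$ gives
$v=u$, so no line is the top line of more than $n$ ordered pairs from $S$.

\paragraph{Partitioning.}
Put $D=\lceil n^{1/4}\rceil$, let $f$ be the polynomial that (A) provides
for $S$, and put $Z=Z(f)$ and $P=S\setminus Z$. From now on, a cell means
a cell of $f$. The set $Z$ contains at most $D$ lines, and every other
line meets it in at most $D$ points. Hence every line meets at most $D+1$
cells, and contains $O(n/D)$ points of $P$. Let $N$ be the number of
ordered pairs of points of $P$, equal or not, that lie in a common cell.
Then $N=O(n^2/D^2)$.

We first discard the triangles with a vertex $x$ on $Z$. Name the other two
vertices $p,u$ so that $x\in\ell(p,u)$. If $\ell(p,u)\not\subset Z$, there
are at most $n^2$ choices for $(p,u)$, and then at most $D$ for $x$. If
$\ell(p,u)\subset Z$, there are at most $D$ choices for this line, and then
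at most $n$ for $(p,u)$ and at most $n$ for $x$. So we discard at most
$2n^2D=O(n^{9/4})$ triangles.

\paragraph{From triangles to quadruples.}
Let $U$ be the number of remaining triangles, those spanned by $P$. For a
line $\ell$, let $w(\ell)$ be the number of ordered pairs from $P$ with top
line $\ell$, and let $t(\ell)$ be the number of ordered pairs of distinct
points of $\ell\cap P$ in a common cell. Then $\sum_\ell w(\ell)\le n^2$
and, since two points determine a line, $\sum_\ell t(\ell)\le N$. Put
$E=\sum_\ell w(\ell)^2$. Dividing $\ell\cap P$ into classes by cells, and
applying (\ref{eq:cs}) and then the Cauchy--Schwarz inequality, we get
\begin{equation}\label{eq:U}
\begin{split}
U\le\sum_\ell w(\ell)\,|\ell\cap P|
&\le\sum_\ell w(\ell)\Bigl(D+1+\sqrt{(D+1)\,t(\ell)}\Bigr)\\
&\le (D+1)n^2+\sqrt{(D+1)NE}
= O\Bigl(n^2D+n\sqrt{E/D}\Bigr).
\end{split}
\end{equation}
It therefore suffices to show that $E=O(n^{11/4})$.

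Now $E$ is the number of quadruples $(p,u,q,v)\in P^4$, with $p\ne u$ and
$q\ne v$, that satisfy (\ref{eq:same}). If $\alpha=1$, then $q$ is one of
the $O(n/D)$ points of $P$ on the line through $p$ and $u$, so there are
$O(n^3/D)$ such quadruples. Let $Q$ be the set of the other quadruples, for
which $\alpha\notin\{0,1\}$.

\begin{lemma}\label{lem:three}
If $(u,v)\ne(u',v')$, then there are at most three pairs $(p,q)$ such that
both $(p,u,q,v)$ and $(p,u',q,v')$ belong to $Q$.
\end{lemma}

\begin{proof}
The given points define the vectors and numbers
\begin{gather*}
a=u'-u,\qquad b=v'-v,\qquad \delta=v-u,\qquad \delta'=v'-u',\\
A=\delta\wedge a,\qquad B=\delta\wedge b,\qquad
A'=\delta'\wedge a,\qquad B'=\delta'\wedge b.
\end{gather*}
Since $\delta'-\delta=b-a$, we have $(\delta'-\delta)\wedge(b-a)=0$, that
is, $A+B'=A'+B$.

Let $(p,q)$ be a pair as in the lemma. Put $d=u-p$, and denote by $\alpha$
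and $c\alpha$ the nonzero factors in (\ref{eq:same}) for the two
quadruples. Thus $d=\alpha(v-q)$ and $d+a=c\alpha(v-q+b)$, whence
\begin{equation}\label{eq:d}
(1-c)\,d=c\alpha b-a,\qquad\mbox{or}\qquad (1-c)(d+a)=c\alpha b-ca.
\end{equation}
The vector $\delta$ differs from $q-p$ by a multiple of $d$, and $\delta'$
differs from $q-p$ by a multiple of $d+a$. So (\ref{eq:same}) also gives
\begin{equation}\label{eq:alpha}
\delta\wedge d=\alpha-1,\qquad \delta'\wedge(d+a)=c\alpha-1.
\end{equation}
In particular, $d$ determines $\alpha$, and then $p=u-d$ and
$q=v-d/\alpha$.

Take the wedge products of $\delta$ with the first equation in
(\ref{eq:d}) and of $\delta'$ with the second. By (\ref{eq:alpha}), the
result is
\begin{equation}\label{eq:two}
\alpha\,(1-c-cB)=1-c-A,\qquad c\alpha\,(1-c-B')=1-c-cA'.
\end{equation}
Eliminating $\alpha$, we obtain
$$
c\,(1-c-A)(1-c-B')=(1-c-cB)(1-c-cA').
$$
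This is a cubic equation in $c$ with leading coefficient $1$, so $c$ has at
most three possible values. It remains to show that $c$ determines $d$.

Suppose that $c\ne1$. If both coefficients of $\alpha$ in (\ref{eq:two})
vanished, then so would both right-hand sides, giving $A=B'=1-c$ and
$A'=B=(1-c)/c$. This contradicts $A+B'=A'+B$. Hence (\ref{eq:two})
determines $\alpha$, and then (\ref{eq:d}) determines $d$.

Suppose that $c=1$. Then $a=\alpha b$ by (\ref{eq:d}). As $a$ and $b$ are
not both zero, neither is zero, and $\alpha$ is determined. Substituting
$\delta'=\delta-(1-1/\alpha)a$ in (\ref{eq:alpha}) gives
$$
\delta\wedge d=\alpha-1,\qquad (1-1/\alpha)\,(a\wedge d)=A.
$$
Recall that $\alpha\ne1$. If $A=0$, then $\delta$ and $d$ are both
multiples of $a$, contradicting $\delta\wedge d\ne0$. So $\delta$ and $a$
are linearly independent, and the last two equations determine $d$.
\end{proof}

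\paragraph{Bounding the number of quadruples.}
Divide $Q$ into classes, according to the point $p$, the point $q$, the
cell containing $u$, and the cell containing $v$. We claim that there are
only $O(n^2D^2)$ nonempty classes.

Fix $p$ and $q$, and regard $\alpha=\alpha(u)$ in (\ref{eq:same}) as a
polynomial of degree at most $1$ in $u\in\reals^2$. Put
$$
T(u)=q+\frac{u-p}{\alpha(u)},\qquad
g(u)=f(u)\cdot\alpha(u)\cdot\Bigl(\alpha(u)^Df(T(u))\Bigr).
$$
The last factor is a polynomial of degree at most $D$, so $g$ is a
polynomial of degree at most $2D+1$. Every $(p,u,q,v)\in Q$ satisfies
$v=T(u)$ and $g(u)\ne0$. Let $C$ be a connected component of $\{g\ne0\}$.
Then $T$ is continuous on $C$, and $C$ and $T(C)$ are connected sets that
avoid $Z$, so each of them lies in a single cell. Hence all the quadruples
with the given $p,q$ and with $u\in C$ are in the same class. By (B) there
are $O(D^2)$ components $C$, and the claim follows.

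Two distinct quadruples in a common class have the form $(p,u,q,v)$ and
$(p,u',q,v')$, where $u,u'$ share a cell, $v,v'$ share a cell, and
$(u,v)\ne(u',v')$. There are at most $N^2$ choices for $u,u',v,v'$, and
then, by Lemma~\ref{lem:three}, at most three for $(p,q)$. So we may apply
(\ref{eq:cs}) with $r=O(n^2D^2)$ and $t\le3N^2=O(n^4/D^4)$, to get
$|Q|=O(n^2D^2+n^3/D)$. Adding back the quadruples with $\alpha=1$, we have
\begin{equation}\label{eq:E}
E=O\left(n^2D^2+\frac{n^3}{D}\right)=O(n^{11/4}).
\end{equation}
By (\ref{eq:U}), $U=O(n^{9/4})$. Together with the discarded triangles,
this proves the theorem.
$\Box$

\paragraph{Discussion.}
The argument gives the theorem of~\cite{AS} without the $\eps$, but it does
not recover the exponent $20/9$ of~\cite{RS}. The first estimate in
(\ref{eq:E}) is smallest when $D$ is about $n^{1/3}$, where it gives the
bound $O(n^{8/3})$ that Raz and Sharir obtain for their quadruples. At that
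degree, however, our estimate for the triangles with a vertex on $Z$ is
only $O(n^{7/3})$, and the points on $Z$ have to be partitioned in their
turn, as in~\cite{SdZ}. The exponent $9/4$ comes from balancing the cost
$n^2D$ of ignoring these points against the term $n^{5/2}/D$ given by
(\ref{eq:U}) and (\ref{eq:E}).

\end{document}
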